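\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\h}{\mathbf{h}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\sect}[2]{\bigskip\begin{center}#1. \underline{\it\large #2}\end{center}}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1 :}}
\begin{document}

\begin{center}
{\bf Ranks and Tate-Shafarevich groups of elliptic curves\\ in non-commutative towers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small{\it Abstract.} Let $E$ be an elliptic curve over a number field $F$, ordinary above an odd prime $p$. Let $F_\infty$ be a finitely ramified extension of $F$ whose Galois group is any uniform pro-$p$ group. Assume that certain local torsion groups vanish, and that the $p$-Selmer group of $E$ grows little in each subextension of degree $p$. We prove that $E(F_\infty)$ is finitely generated, and give an exact formula for the $p$-part of the Tate-Shafarevich group in every layer. We then construct such towers, with Galois group open in $SL_m(\Z_p)$, for curves of positive rank. For a curve over $\Q$ of rank at least $3$ without complex multiplication, and for $p$ in a set of density one, we obtain extensions of $\Q$ itself with group open in $SL_2(\Z_p)$.}

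\sect{1}{Introduction}

Let $E$ be an elliptic curve over a number field $F$, and let $p$ be an odd prime. Write $E_{p^k}$ for the group of $p^k$-division points, where $1\le k\le\infty$. To an algebraic extension $L$ of $F$ one attaches the Selmer groups
\[\Sel_{p^k}(E/L)=\Ker\Big(H^1(L,E_{p^k})\longrightarrow\prod_w H^1(L_w,E)\Big),\]
the product being over all places of $L$. They are linked to the Mordell-Weil group $E(L)$ and the Tate-Shafarevich group $\Sha(E/L)$ by the exact sequence
\begin{equation}\label{sel}
0\longrightarrow E(L)\otimes\Q_p/\Z_p\longrightarrow\Sel_{p^\infty}(E/L)\longrightarrow\Sha(E/L)_{p^\infty}\longrightarrow0 .
\end{equation}
Given a tower of number fields $F_n$ with union $F_\infty$, there are two questions which go back to Mazur [Ma]. Is $E(F_\infty)$ finitely generated? Does the order of $\Sha(E/F_n)_{p^\infty}$ obey a formula like Iwasawa's formula for class numbers? For a $\Z_p$-extension and an ordinary prime $p$, these are answered by the structure theory of Iwasawa modules once the Selmer group over $F_\infty$ is known to be cotorsion (see [Ma] and \S1 of [Gr]).

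We consider towers whose Galois group is a non-commutative $p$-adic Lie group of dimension $d$. Here cotorsion gives only the bound $O(p^{(d-1)n})$ for the rank, by Harris [Ha]. This bound was made explicit by Delbourgo and Lei [D-L], Hung and Lim [H-L] and Ray [Ra], but their estimates are unbounded in $n$ as soon as $E(F)$ is infinite. Mazur and Rubin [M-R 1] showed that the rank is in fact often unbounded. They also constructed infinite extensions in which a given curve gains no points [M-R 2], but their construction does not give finitely ramified Lie extensions. Growth formulae have been studied mostly for class groups. Cuoco and Monsky [C-M] treated $\Z_p^d$-extensions, Perbet [Pe] estimated the $p^n$-torsion in a general tower, and Lei [Le] and Liang and Lim [L-L] treated metabelian towers.

We know of no earlier example of a finitely ramified $p$-adic Lie extension with non-solvable Lie algebra in which a curve of positive rank has been shown to have bounded rank, or in which the growth of its Tate-Shafarevich group has been determined. We shall answer both questions for every tower that satisfies a local hypothesis and a condition on its subfields of degree $p$, and we shall produce such examples. Our object of study is the Pontrjagin dual
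\[X(L)=\mathrm{Hom}\big(\Sel_{p^\infty}(E/L),\Q_p/\Z_p\big).\]

\sect{2}{Notation}

Let $F_\infty/F$ be a Galois extension in which only finitely many primes ramify. We suppose that $G=\Gal(F_\infty/F)$ is a uniform pro-$p$ group of dimension $d\geq1$. Every compact $p$-adic Lie group has an open uniform subgroup. We use the following facts from Chapters 3, 4 and 7 of [DDMS].

The set $G_n$ of $p^n$-th powers in $G$ is a normal subgroup of index $p^{dn}$, and $[G,G_n]\subset G_{n+1}$. The Frattini quotient of $G$ is $G/G_1\simeq\F_p^d$, and $g\mapsto g^{p^n}$ induces an isomorphism $G/G_1\simeq G_n/G_{n+1}$. The Iwasawa algebra $\Lambda=\Z_p[[G]]$ is a Noetherian local ring. If $g_1,\dots,g_d$ generate $G$ and $x_i=g_i-1$, then each element of $\Lambda$ is uniquely a series
\begin{equation}\label{series}
\sum_\alpha b_\alpha x^\alpha,\qquad x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d},\quad b_\alpha\in\Z_p .
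\end{equation}
Our main example is
\[\Gamma_m=\Ker\big(SL_m(\Z_p)\longrightarrow SL_m(\F_p)\big),\qquad d=m^2-1.\]
The map $1+pY\mapsto Y\bmod p$ identifies its Frattini quotient with $\mathfrak{sl}_m(\F_p)$.

Let $F_n$ be the fixed field of $G_n$. Let $\mathcal K$ be the set of the $(p^d-1)/(p-1)$ extensions of $F$ of degree $p$ in $F_\infty$. They are cyclic and lie in $F_1$. We put
\[s(L)=\dim_{\F_p}\Sel_p(E/L),\qquad s=s(F),\qquad r=\mathrm{rank}_{\Z_p}X(F),\qquad\lambda=\sum_{K\in\mathcal K}s(K).\]
Finally, $p^{e_n}$ denotes the order of $\Sha(E/F_n)_{p^\infty}$ modulo its maximal divisible subgroup. By (\ref{sel}), this is the order of the torsion subgroup of $X(F_n)$.

\sect{3}{Statement of results}

We shall use two hypotheses.

\medskip\noindent({\bf Hyp 1}) We have $E(F)_p=0$. At each prime $v\mid p$, the curve has good ordinary reduction $\tilde E$, and $p\nmid\#\tilde E(k_v)$, where $k_v$ is the residue field. At each finite prime $v\nmid p$ which is bad for $E$ or ramifies in $F_\infty$, we have $E(F_v)_p=0$.

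\medskip\noindent({\bf Hyp 2}) For each $K\in\mathcal K$, the group $\Sel_p(E/K)$ is annihilated by $(\sigma-1)^{(p-1)/2}$, where $\sigma$ generates $\Gal(K/F)$.

\medskip\noindent By lemma 5 below, $(\sigma-1)\Sel_p(E/K)$ has dimension $s(K)-s$ under (Hyp 1). So (Hyp 2) holds whenever $s(K)\le s+(p-3)/2$ for all $K\in\mathcal K$.

\stm{Theorem 1} {\it Assume (Hyp 1) and (Hyp 2). Then $X(F_n)$ has $\Z_p$-rank $r$ for all $n$, and $E(F)$ has finite index in $E(F_\infty)$. In particular, $E(F_\infty)$ is finitely generated.}

\stm{Theorem 2} {\it Assume (Hyp 1) and (Hyp 2). Then, for all $n\ge0$,
\[e_n=e_0+\lambda\sum_{i=0}^{n-1}p^{(d-1)i}-rdn .\]
If $\Sha(E/F)_{p^\infty}$ is finite, then so is $\Sha(E/F_n)_{p^\infty}$ for every $n$.}

\medskip Thus the subfields of degree $p$ govern the whole tower, somewhat as in Fukuda's theorem [Fu] on class groups in $\Z_p$-extensions. The next two theorems show that the hypotheses can be met.

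For a curve $E/\Q$ without complex multiplication, let $\mathcal P(E)$ be the set of good ordinary primes $p\ge5$ with the following properties: $p\nmid\#\tilde E(\F_p)$, the Galois representation on $E_p$ is surjective, and $E(\Q_\ell)_p=0$ for each bad prime $\ell$. The last two conditions exclude finitely many $p$, by [Se 1] and the finiteness of $E(\Q_\ell)_{\rm tors}$. The primes at which the trace of Frobenius $a_p$ takes a given value have density zero [Se 2]. By Hasse's bound, $\mathcal P(E)$ therefore has density one.

\stm{Theorem 3} {\it Let $E/\Q$ be a curve without complex multiplication, and let $p\in\mathcal P(E)$. Suppose that $s=\dim\Sel_p(E/\Q)\ge3$, as happens when $E(\Q)$ has rank at least $3$. Then there are infinitely many extensions $F_\infty/\Q$ with Galois group $\Gamma_2$, unramified outside $p$ and three other primes, which satisfy (Hyp 1) and (Hyp 2). For these, $\lambda=s(p^2+p+1)$.}

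\stm{Theorem 4} {\it Let $E/\Q$ be any curve without complex multiplication. For all $p$ in a set of density one and all $m\ge2$, there is a number field $F$ such that $E(F)$ is infinite, and such that infinitely many finitely ramified extensions $F_\infty/F$ with Galois group $\Gamma_m$ satisfy (Hyp 1) and (Hyp 2).}

\stm{Example} The curve $y^2+y=x^3-7x+6$ has rank $3$ [B-G-Z] and prime discriminant $5077\equiv2\pmod 7$. It has $12$ points over $\F_7$ and $5$ points over $\F_2$. As the curve is semistable, the last count shows that $E_7$ is irreducible. Inertia at $5077$ gives a transvection, so the representation on $E_7$ is surjective. Also $E(\Q_{5077})_7=0$, since the Tamagawa number is $1$ and $7\nmid5077\pm1$. Hence $7\in\mathcal P(E)$. We have $\Sha(E/\Q)_7=0$ by theorem 1.1 of [S-W]. So there are infinitely many $\Gamma_2$-extensions of $\Q$, with $p=7$, in which every layer satisfies
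\[\mathrm{rank}\,E(F_n)=3,\qquad\#\Sha(E/F_n)_{7^\infty}=7^{\,57(49^n-1)/16\,-\,9n}.\]

Some condition like (Hyp 2) is necessary, since the rank can be unbounded in an anticyclotomic $\Z_p$-extension satisfying (Hyp 1). We also point out that (Hyp 1) excludes the tower generated by the $p$-power torsion of $E$ itself. We prove nothing about that tower.

\sect{4}{A presentation of $X(F_\infty)$}

In this section we assume only (Hyp 1). Let $S$ consist of the places above $p$ and $\infty$, the bad primes, and the primes ramified in $F_\infty$. Let $F_S$ be the maximal extension of $F$ unramified outside $S$. A pro-$p$ group acting on a non-zero finite $p$-group has a non-zero fixed point. Hence the groups of $p$-torsion points which vanish by (Hyp 1) still vanish over $F_\infty$, its localizations and its residue fields.

Let $L$ be a finite extension of $F$ in $F_\infty$, and let $w$ be a finite prime of $L$ above $S$. If $w\nmid p$, then local duality and the local Euler characteristic formula give $H^1(L_w,E_p)=0$, so that $H^1(L_w,E_{p^\infty})=0$. If $w\mid p$, then the image of the Kummer map lies in the kernel of $H^1(L_w,E_{p^\infty})\to H^1(L_w,\tilde E_{p^\infty})$, with index $\#\tilde E(k_w)_{p^\infty}=1$ (propositions 2.2 and 2.5 in [Gr]). Therefore
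\begin{equation}\label{green}
\Sel_{p^\infty}(E/L)=\Ker\Big(H^1(F_S/L,E_{p^\infty})\longrightarrow\bigoplus_{w\mid p}H^1(L_w,\tilde E_{p^\infty})\Big).
\end{equation}
Mazur's control theorem now takes an exact form.

\stm{Lemma 5} {\it If $U=\Gal(F_\infty/L)$, then $X(F_\infty)_U=X(L)$, and $X(L)/p$ is dual to $\Sel_p(E/L)$.}

\stm{Proof} Compare (\ref{green}) with its limit over $F_\infty$. The groups $E_{p^\infty}$ and $\tilde E_{p^\infty}$ have no non-zero invariants over $F_\infty$ and its localizations respectively. By inflation-restriction, the global restriction map is an isomorphism onto the $U$-invariants, and the local restriction maps are injective. This gives the first assertion. The second holds because $E(L)_p=0$. \hfill$\square$

\medskip The next proposition is a standard consequence of the formalism of Selmer complexes. We include a proof.

\stm{Proposition 6} {\it There is an $s\times s$ matrix $M$ over $\Lambda$ such that $X(F_\infty)\simeq\Lambda^s/\Lambda^sM$.}

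\stm{Proof} Write $X=X(F_\infty)$. By lemma 5 and Nakayama's lemma, $X$ has a minimal system of $s$ generators. It is enough to show that $\dim\mathrm{Tor}_1^\Lambda(\F_p,X)\le s$, since we may add zero relations.

Let $T$ and $\tilde T_v$ be the $p$-adic Tate modules of $E$ and of its reduction at $v\mid p$. For a discrete $p$-primary $G$-module $N$, let $\tilde H^i(N)$ be the cohomology of the mapping fibre of the map of cochain complexes
\[C^\bullet(F_S/F,T\otimes N)\longrightarrow\bigoplus_{v\mid p}C^\bullet(F_v,\tilde T_v\otimes N).\]
Short exact sequences in $N$ give long exact sequences. By (Hyp 1), both complexes have $H^0=0$. So $\tilde H^0=0$, the functor $\tilde H^1$ is left exact, and $\tilde H^1(N)$ is the kernel of the map on $H^1$. By Shapiro's lemma and (\ref{green}), $\tilde H^1$ takes the dual of $\Lambda$ to the dual of $X$.

Let $0\to\F_p\to I^0\to I^1\to\cdots$ be dual to a resolution of $\F_p$ by finitely generated free $\Lambda$-modules. The first cohomology group of the complex $\tilde H^1(I^\bullet)$ is dual to $\mathrm{Tor}_1^\Lambda(\F_p,X)$. By left exactness it is the cokernel of $\tilde H^1(I^0)\to\tilde H^1(I^0/\F_p)$, and so it embeds in $\tilde H^2(\F_p)$.

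Since $E(F)_p=0$, the Poitou-Tate sequence shows that $H^2(F_S/F,E_p)$ maps onto $\bigoplus_{v\mid p}H^2(F_v,E_p)$, and hence onto $\bigoplus_{v\mid p}H^2(F_v,\tilde E_p)$. Thus $\tilde H^i(\F_p)=0$ for $i\ge3$. For $N=\F_p$, both complexes have Euler characteristic $-[F:\Q]$. Hence $\dim\tilde H^2(\F_p)=\dim\tilde H^1(\F_p)=s$. \hfill$\square$

\sect{5}{A proposition on $\Lambda$-modules}

Fix a subgroup $U$ of index $p$ in $G$ and an integer $n\ge0$, and put $q=p^n$. Choose generators $g_1,\dots,g_d$ of $G$ with $g_2,\dots,g_d\in U$. Let $U_n/G_{n+1}$ be the image of $U/G_1$ in $G_n/G_{n+1}$. Then $U_n$ is normal in $G$, it contains $g_i^q$ for $i\ge2$, and $z=g_1^q$ is central of order $p$ in $G/U_n$. The ring
\[R=R(U,n)=\Z_p[G/U_n]/(1+z+\dots+z^{p-1})\]
is free of rank $(p-1)q^d$ over $\Z_p$. Grouping the characters of the central subgroup $G_n/G_{n+1}$ according to their kernels, we get
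\begin{equation}\label{dec}
\Q_p[G/G_{n+1}]=\Q_p[G/G_n]\times\prod_U R(U,n)\otimes\Q_p .
\end{equation}
The following result carries information from the quotient $G/U$ of order $p$ to every level of the tower.

\stm{Proposition 7} {\it Let $X=\Lambda^s/\Lambda^sM$ for a square matrix $M$. Suppose that $x_1^{(p-1)/2}$ annihilates $X_U/p$, and let $a=\dim_{\F_p}X_U/p$. Then $R\otimes_\Lambda X$ is finite, of order $p^{aq^{d-1}}$.}

\medskip We shall filter $R$ so that its graded ring is commutative. Filtrations of this kind go back to Lazard, and the freedom to give $p$ a large weight is used by Schneider and Teitelbaum [S-T]. Here we also give unequal weights to the $x_i$:
\[w(x_1)=4,\qquad w(x_i)=2p-1\quad(i\ge2),\qquad w(p)=4(p-1)q .\]
The weight $2p-1$ exceeds that of $x_1^{(p-1)/2}$, while twice this weight is still less than that of $x_1^p$. This is the origin of the exponent in (Hyp 2).

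Let $\Lambda_k$ be the closed $\Z_p$-span of all words in $p,x_1,\dots,x_d$, in any order, of total weight at least $k$. Then $\Lambda_0=\Lambda$, the maximal ideal is $\Lambda_1=\Lambda_4$, and $\Lambda_k\Lambda_l\subset\Lambda_{k+l}$. The $\Lambda_k$ are cofinal with the powers of the maximal ideal. Their images $R_k$ therefore form a complete separated filtration of $R$. The $\F_p$-algebra $\gr R$ is generated by the classes $P,X_1,\dots,X_d$ of $p,x_1,\dots,x_d$ in the degrees given by $w$.

\stm{Lemma 8} $\gr R=\F_p[X_1,\dots,X_d]/(X_2^q,\dots,X_d^q)$.

\stm{Proof} Every commutator in $G$ is a $p$-th power, so $x_ix_j-x_jx_i=g_jg_i(g^p-1)$ for some $g\in G$. With $y=g-1\in\Lambda_4$, we have
\[g^p-1\in y^p+py\Lambda\subset\Lambda_{4p}.\]
Since $w(x_i)+w(x_j)\le4p-2$, the ring $\gr R$ is commutative.

For $i\ge2$ we have $(1+x_i)^q=1$ in $R$, and so $x_i^q\in pR$. As $w(p)>(2p-1)q$, it follows that $X_i^q=0$. The relation $\sum_{j<p}(1+x_1)^{jq}=0$ shows that $x_1^{(p-1)q}+p\in px_1R$. Hence $P=-X_1^{(p-1)q}$. So $\gr R$ is a quotient of the ring in the statement. That ring has as a basis the monomials $P^jX^\alpha$ with
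\[j\ge0,\qquad 0\le\alpha_1<(p-1)q,\qquad0\le\alpha_i<q\quad(i\ge2).\]
By completeness, $R_k$ is spanned over $\Z_p$ by those of the corresponding elements $p^jx^\alpha$ which have weight at least $k$. Taking $k=0$, we see that these $(p-1)q^d$ monomials $x^\alpha$ span $R$. They are a basis, because $R$ is free of this rank. Therefore the $p^jx^\alpha$ of weight $k$ form a basis of $R_k/R_{k+1}$. \hfill$\square$

\stm{Proof of proposition 7} Let $J$ be the kernel of $\Lambda\to\F_p[G/U]=\F_p[x_1]/(x_1^p)$. If a series (\ref{series}) lies in $J$, then each of its terms involves $p$, or $x_1^p$, or some $x_i$ with $i\ge2$. Hence $J\subset\Lambda_{2p-1}$.

The matrix $M$ has a Smith normal form over $\Lambda/J$, and invertible matrices lift from $\Lambda/J$ to the local ring $\Lambda$. Without changing $X$, we may thus assume that
\[M\equiv\mathrm{diag}(x_1^{a_1},\dots,x_1^{a_s})\pmod J,\qquad a_j\le\frac{p-1}2,\qquad\sum_j a_j=a .\]
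The module $R\otimes_\Lambda X$ is the cokernel of the map $f:R^s\to R^s$, $u\mapsto uM$. Filter the source by $\bigoplus_jR_{k-4a_j}$ and the target by $R_k^s$, where $R_k=R$ for $k\le0$. Since $4a_j<2p-1$, the map $f$ is filtered and
\[\gr f=\mathrm{diag}(X_1^{a_1},\dots,X_1^{a_s}).\]
By lemma 8, $\gr f$ is injective and its cokernel has dimension $aq^{d-1}$. Injectivity means that the leading term of $f(u)$ is the image of the leading term of $u$, for every $u\neq0$. So the graded module of $\mathrm{Coker}(f)$ is $\mathrm{Coker}(\gr f)$. The filtration on $\mathrm{Coker}(f)$ is separated, as the image of $f$ is closed. The proposition follows. \hfill$\square$

\sect{6}{Growth of $X(F_n)$}

We now assume both hypotheses and take $M$ as in proposition 6. Theorems 1 and 2 will follow from the next lemma.

\stm{Lemma 9} {\it The surjection $X(F_n)\to X(F)$ has finite kernel of order $p^{D_n-rdn}$, where $D_n=\lambda\sum_{i<n}p^{(d-1)i}$.}

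\stm{Proof} Let $A=\Z_p[G/G_n]$ and let $I$ be its augmentation ideal. By (\ref{dec}), $I\otimes\Q_p$ is the product of the rings $R(U,i)\otimes\Q_p$ with $i<n$. Let $K$ be the fixed field of $U$. By lemma 5 and (Hyp 2), proposition 7 applies with $a=s(K)$. So the $\Z_p$-linear determinant of $M$ on $R(U,i)^s$ has valuation $s(K)p^{(d-1)i}$. Summing over $U$ and $i$, we find that $M$ is injective on $I^s$, with cokernel of order $p^{D_n}$.

Apply the snake lemma to $M$ acting on $0\to I^s\to A^s\to\Z_p^s\to0$. By lemma 5, we obtain an exact sequence
\[0\to\Ker(M|A^s)\to\Ker(M|\Z_p^s)\to I^s/I^sM\to X(F_n)\to X(F)\to0 .\]
The second kernel is free of rank $r$. Let $\nu\in A$ be the sum of the group elements. We have $A\otimes\Q_p=\Q_p\nu\times(I\otimes\Q_p)$, and $M$ is injective on the second factor. Hence $\Ker(M|A^s)=\nu\cdot\Ker(M|\Z_p^s)$. The augmentation of $\nu$ is $p^{dn}$, so the first kernel has index $p^{rdn}$ in the second. \hfill$\square$

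\stm{Proof of theorem 1} By lemma 9, $X(F_n)\otimes\Q_p=X(F)\otimes\Q_p$. In particular $G$ acts trivially on this space, and by (\ref{sel}) it acts trivially on $E(F_n)\otimes\Q$.

We check that $E(F_\infty)_{\rm tors}$ is finite. Its $p$-part is zero. For $\ell\ne p$, its $\ell$-part generates an extension of $F$ whose group is a pro-$p$ subquotient of $GL_2(\Z_\ell)$. This extension is finite, and hence so is the $\ell$-part. Now let $\ell$ be large, and suppose that $E(F_\infty)_\ell\neq0$. Since $\ell$ is unramified in $F_\infty$, the Weil pairing shows that this group is a line. Let $F'$ be a fixed finite extension of $F$ over which $E$ is semistable. Inertia groups of $F'$ away from $\ell$ act unipotently on $E_\ell$. So the line is everywhere unramified over $F'$, and its points are rational over the Hilbert class field of $F'$. This is possible for only finitely many $\ell$.

Let $t$ be the order of $E(F_\infty)_{\rm tors}$. For $Q\in E(F_\infty)$ and $g\in G$, the point $gQ-Q$ is torsion. Hence $tQ\in E(F)$, and the theorem follows. \hfill$\square$

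\stm{Proof of theorem 2} A surjection with finite kernel is surjective on torsion subgroups. So lemma 9 gives $e_n-e_0=D_n-rdn$. By theorem 1 and (\ref{sel}), the corank of $\Sha(E/F_n)_{p^\infty}$ does not depend on $n$. \hfill$\square$

\sect{7}{Choice of the ramified primes}

We turn to the construction of towers. In this section we build the first layer so that (Hyp 2) holds. We assume that $p\ge5$, that $G_F=\Gal(\bar F/F)$ maps onto $\mathrm{Aut}(V)$, where $V=E_p$, and that $d$ is an integer with $1\le d\le s$. Fix a primitive $p$-th root of unity $\zeta$, and use it to identify $\mu_p$ with the additive group $\F_p$. The Weil pairing is written $\langle\ ,\ \rangle$.

The obstruction that we shall compute is a form of the height pairing of Mazur and Tate [M-T]. Its relation to the growth of Selmer groups in cyclic extensions is studied by Bertolini and Darmon [B-D]. We shall make it non-degenerate for all non-zero characters in a space of dimension $d$ at once.

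Choose $\iota\in G_F$ acting as $-1$ on $V$. Represent a basis of $\Sel_p(E/F)$ by cocycles $c_1,\dots,c_s$. After adding coboundaries, we may assume that $c_i(\iota)=0$. The local Kummer images are isotropic, so $c_i\cup c_j\in H^2(F,\mu_p)$ is everywhere locally trivial, and hence trivial. For $i\le j$, choose a continuous cochain $\epsilon_{ij}$ with $\partial\epsilon_{ij}=-c_i\cup c_j$, that is,
\begin{equation}\label{eps}
\epsilon_{ij}(gh)=\epsilon_{ij}(g)+g\epsilon_{ij}(h)+\langle c_i(g),gc_j(h)\rangle .
\end{equation}
For $i<j$, put $\epsilon_{ji}(g)=\epsilon_{ij}(g)-\langle c_i(g),c_j(g)\rangle$. On expanding $\langle c_i(gh),c_j(gh)\rangle$, we see that (\ref{eps}) then holds for all $i,j$. Consider the subgroup
\[H_0=\{g\in G_{F(\mu_p)}:\ c_1(g)=\dots=c_s(g)=0\}.\]
It contains $\iota$. The matrix $\epsilon=(\epsilon_{ij})$ defines a homomorphism from $H_0$ to the symmetric $s\times s$ matrices over $\F_p$.

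\stm{Lemma 10} {\it Let $L$ be a finite abelian $p$-extension of $F(\mu_p)$, let $\gamma\in\Gal(L/F(\mu_p))$, and let $B$ be a symmetric matrix. There is $\sigma\in H_0$ which acts as $-1$ on $V$ and satisfies $\sigma|_L=\gamma$ and $\epsilon(\sigma)=B$.}

\stm{Proof} Let $H=G_{F(V)}$. Since $H^1(\mathrm{Aut}(V),V)=0$, the $c_i$ restrict to linearly independent equivariant homomorphisms $H\to V$. As $V$ is absolutely irreducible, they map $H$ onto $V^s$. The group $H$ also maps onto $\Gal(L/F(\mu_p))$, because $SL_2(\F_p)$ is perfect. Conjugation by $\iota$ acts as $-1$ on the first quotient and trivially on the second, so $H$ maps onto their product. Hence some element of $\iota H$ has all the required properties, except possibly the value of $\epsilon$.

For $g,h\in H$, the commutator $ghg^{-1}h^{-1}$ lies in $H_0$ and acts trivially on $V$ and $L$. By (\ref{eps}),
\[\epsilon_{ij}(ghg^{-1}h^{-1})=\epsilon_{ij}(gh)-\epsilon_{ij}(hg)=\langle c_i(g),c_j(h)\rangle+\langle c_j(g),c_i(h)\rangle .\]
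Since $H$ maps onto $V^s$, we obtain all matrices $(u_iu'_j+u_ju'_i)$ with $u,u'\in\F_p^s$. These span the symmetric matrices. So we can correct the value of $\epsilon$ by a product of commutators. \hfill$\square$

\medskip The action on $V$ and the functions $c_i,\epsilon_{ij}$ factor through the group of a finite Galois extension $F^\sharp/F$. Let $\Sigma$ be a finite set containing the places above $p$ and $\infty$, the bad primes, and the primes ramified in $F^\sharp$. We take it so large that the ring $\mathcal O_\Sigma$ of $\Sigma$-integers is principal. Let $\G_p$ be the Galois group of the maximal pro-$p$ extension of $F$ unramified outside $p$, and let $\bar\G_p$ be its Frattini quotient.

Choose $\beta_1,\dots,\beta_d\in\F_{p^s}$ linearly independent over $\F_p$. Let $B_i$ be the matrix of the form $\mathrm{Tr}(\beta_ixy)$ in a fixed basis of $\F_{p^s}$. Then the $B_i$ are symmetric, and
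\begin{equation}\label{anis}
\mbox{every non-trivial $\F_p$-linear combination of the $B_i$ is invertible.}
\end{equation}

\stm{Lemma 11} {\it Let $l_{ij}\in\F_p$ and $\gamma_i\in\bar\G_p$ be given, for $1\le i,j\le d$. There are distinct primes $v_1,\dots,v_d\notin\Sigma$, Frobenius elements $\sigma_i\in G_F$ at $v_i$, and characters $\chi_i:G_F\to\F_p$ such that

(a) $\chi_i$ is ramified exactly at $v_i$, and is trivial on the decomposition groups at $\Sigma$;

(b) $\sigma_i\in H_0$ acts as $-1$ on $V$, and $\epsilon(\sigma_i)=B_i$;

(c) $\chi_j(\sigma_i)=l_{ij}$, and $\sigma_i$ has image $\gamma_i$ in $\bar\G_p$.

\noindent The $v_i$ may be taken outside any given finite set.}

\stm{Proof} Suppose that the choices have been made for $i<k$, and let $\pi_i$ generate $v_i$ in $\mathcal O_\Sigma$. Let $L_1$ be obtained from $F(\mu_p)$ by adjoining the $p$-th roots of all $\Sigma$-units and of $\pi_1,\dots,\pi_{k-1}$. Let $L_2$ be the compositum of $F(\mu_p)$ with the fields cut out by $\bar\G_p$ and by $\chi_1,\dots,\chi_{k-1}$. The non-trivial group $\Gal(F(\mu_p)/F)$ acts on $\Gal(L_1/F(\mu_p))$ by the cyclotomic character, and trivially on $\Gal(L_2/F(\mu_p))$. So $L_1$ and $L_2$ are linearly disjoint over $F(\mu_p)$. The $\pi_i$ are independent modulo $\Sigma$-units and $p$-th powers, and the $\chi_i$ are independent modulo characters of $\bar\G_p$.

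By lemma 10 and Chebotarev's theorem for $F^\sharp L_1L_2/F$, there are thus infinitely many primes $v_k$ with a Frobenius element $\sigma_k$ which satisfies (b), maps to $\gamma_k$, fixes the $p$-th roots of the $\Sigma$-units, and has
\[\chi_i(\sigma_k)=l_{ki},\qquad\sigma_k(\pi_i^{1/p})=\zeta^{l_{ik}}\pi_i^{1/p}\qquad(i<k).\]
For $b\in F$ prime to $v_k$, define $\log b\in\F_p$ by $\sigma_k(b^{1/p})=\zeta^{\log b}b^{1/p}$. This is a non-trivial character of $k_{v_k}^\times/\mathcal O_\Sigma^\times$. By class field theory, the latter group is the Galois group of the maximal abelian extension of conductor dividing $v_k$ in which $\Sigma$ splits. The Frobenius of $v_i$ corresponds to $\pi_i$. So $\log$ defines a character $\chi_k$ satisfying (a), with $\chi_k(\sigma_i)=l_{ik}$ for $i<k$. Finally, we multiply $\sigma_k$ by an element of inertia to get $\chi_k(\sigma_k)=l_{kk}$. This does not affect the other conditions. \hfill$\square$

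\medskip By (b), we have $Nv_i\equiv1\pmod p$ and $E(F_{v_i})_p=0$.

\stm{Proposition 12} {\it Let $K$ be the field cut out by a non-zero character $\chi=\sum_k\xi_k\chi_k$. Then $\Gal(K/F)$ acts trivially on $\Sel_p(E/K)$.}

\stm{Proof} Put $S=\Sigma\cup\{v_1,\dots,v_d\}$. Let $W_j=V\otimes\F_p[t]/(t^j)$ for $j\le p$, with $g$ acting as $g\otimes(1+t)^{\chi(g)}$. Shapiro's lemma identifies $H^1(F_S/K,V)$ with $H^1(F_S/F,W_p)$, and a generator of $\Gal(K/F)$ acts as $1+t$. If the proposition is false, there is a Selmer class $y$ with $t^2y=0$ and $ty\ne0$. No $W_j$ has non-zero invariants. Hence $y$ comes from $H^1(F_S/F,W_2)$ under the embedding $t^{p-2}:W_2\to W_p$. Represent this class by $c+tz$, where $c$ and $z$ are cochains with values in $V$. The cocycle condition reads
\[\partial c=0,\qquad\partial z=-\chi\cup c,\]
and the class of $c$ is non-zero because $ty\neq0$.

The places of $\Sigma$ split in $K$. At such a place, the Selmer condition on $y$ says that both $c$ and $z$ restrict to classes in the Kummer image. Also $H^1(F_{v_k},V)=0$ for each $k$. So $c$ defines a class in $\Sel_p(E/F)$. After changing $c+tz$ by a coboundary, we have $c=\sum_ib_ic_i$ for a non-zero row vector $b$.

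Fix $j$ and put $\eta=\sum_ib_i\epsilon_{ij}$, so that $\partial\eta=-c\cup c_j$. Then
\[\omega=z\cup c_j+\chi\cup\eta\]
satisfies $\partial\omega=-\chi\cup c\cup c_j+\chi\cup c\cup c_j=0$. Let us compute the local invariants of the class of $\omega$ in $H^2(F,\mu_p)$. They vanish outside $S$, where $\omega$ is unramified. At a place of $\Sigma$, we have $\chi=0$ and $\omega=z\cup c_j$. Its invariant vanishes since the Kummer image is isotropic.

On the decomposition group at $v_k$ containing $\sigma_k$, the cocycle $c_j$ is identically zero, since it is unramified and vanishes at $\sigma_k$. There $\eta$ is the unramified homomorphism with $\eta(\sigma_k)=(bB_k)_j$, and $\omega=\chi\cup\eta$. By local duality, a non-zero unramified class pairs trivially with unramified characters and non-trivially with $\chi_k$. So the invariant at $v_k$ is $u_k\xi_k(bB_k)_j$, where $u_k\in\F_p^\times$ depends only on $k$.

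The invariants sum to zero for each $j$. Hence $b\sum_ku_k\xi_kB_k=0$, which contradicts (\ref{anis}). \hfill$\square$

\sect{8}{Construction of $F_\infty$}

We keep the notation of section 7, and now suppose that $\G_p$ is a free pro-$p$ group. By the Euler characteristic formula its rank is $r_2+1$, where $r_2$ is the number of complex places of $F$. Let $\G$ be the Galois group of the maximal pro-$p$ extension of $F$ unramified outside $p$ and $v_1,\dots,v_d$. In the decomposition group containing $\sigma_i$, choose a generator $\tau_i\in\G$ of inertia with $\chi_i(\tau_i)=1$. Let $\delta_0,\dots,\delta_{r_2}\in\G$ lift a basis of $\bar\G_p$ and be killed by all the $\chi_i$. Such lifts exist, since we may multiply by powers of the $\tau_i$. The following presentation is of the type found by Koch [Ko].

\stm{Lemma 13} {\it The $\delta_j$ and the $\tau_i$ form a minimal system of generators of $\G$. If the $\sigma_i$ are written as pro-$p$ words in them, then $\G$ is defined by the $d$ relations $\sigma_i\tau_i\sigma_i^{-1}=\tau_i^{Nv_i}$.}

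\stm{Proof} The quotient of $\G$ by the normal closure of the $\tau_i$ is $\G_p$, and the $\chi_i$ are dual to the $\tau_i$. This gives the first assertion. The groups $\G_p$ and $\G$ have the same $\F_p$-cohomology as the spectra of the corresponding rings of $S$-integers ((10.4.8) in [N-S-W] and II.2.9 in [Mi]). The localization sequence in \'etale cohomology therefore gives an exact sequence
\[0=H^2(\G_p,\F_p)\longrightarrow H^2(\G,\F_p)\longrightarrow\bigoplus_iH^2(F_{v_i},\F_p).\]
Let $\G'$ be the group with the stated presentation. The local Galois groups at the $v_i$ map to $\G$ through $\G'$. So the surjection $\G'\to\G$ is bijective on $H^1$ and injective on $H^2$. By inflation-restriction, its kernel is trivial. \hfill$\square$

\medskip Take $d=m^2-1$. The conjugates of the elementary matrix $E_{12}$ span $\mathfrak{sl}_m(\F_p)$. So we may choose matrices $\e_i=C_iE_{12}C_i^{-1}$, with $C_i\in GL_m(\Z_p)$, which reduce to a basis. Suppose that we can find a homomorphism
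\begin{equation}\label{rho}
\rho:\G\longrightarrow\Gamma_m,\qquad\rho(g)\equiv1+p\sum_i\chi_i(g)\e_i\pmod{p^2}.
\end{equation}
It is surjective, being surjective on Frattini quotients. Let $F_\infty$ be the field that it cuts out. Its subfields of degree $p$ are those of proposition 12, so (Hyp 2) holds. Since $E(F_{v_i})_p=0$, (Hyp 1) holds as soon as it holds at $p$ and at the bad primes. Lemma 5 then gives $s(K)=s$ for all $K\in\mathcal K$. The $v_i$ ramify in $F_\infty$, so varying them gives infinitely many fields. It remains to construct $\rho$.

Over $\Q$, we solve the relations of lemma 13 by successive approximation. Their first-order terms are equations in $\mathfrak{sl}_2(\F_p)$ of the kind considered by Labute [La]. Even representations with open image were first obtained by deformation in [Ram]. Let $\mathfrak g=\mathfrak{sl}_2(\F_p)$, and let $\h_i\in\mathfrak g$ be the reduction of $C_i\,\mathrm{diag}(\frac12,-\frac12)\,C_i^{-1}$. Then $[\h_i,\e_i]=\e_i$. Define $l_{ij}\in\F_p$ by $\h_i=\sum_jl_{ij}\e_j$.

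\stm{Lemma 14} {\it The linear map $\Delta:\mathfrak g^4\to\mathfrak g^3$ with components
\[\Delta_i(Z_0,\dots,Z_3)=\Big[Z_0+\sum_{j=1}^3l_{ij}Z_j,\ \e_i\Big]+[\h_i,Z_i]-Z_i\]
is surjective.}

\stm{Proof} Let $\phi$ be the linear endomorphism of $\mathfrak g$ with $\phi(\e_j)=Z_j$. Let $\phi^*$ be its adjoint for the trace form $(\ ,\ )$. Since $([u,v],w)$ is an alternating trilinear form on a space of dimension $3$, we have
\[([\phi u,v],w)+([u,\phi v],w)+([u,v],\phi w)=\tr(\phi)\,([u,v],w).\]
That is, $[\phi u,v]+[u,\phi v]=(\tr\phi-\phi^*)[u,v]$. Taking $u=\h_i$ and $v=\e_i$, we get
\[\Delta_i(Z)=\big(\mathrm{ad}\,Z_0+\tr\phi-\phi-\phi^*\big)\e_i .\]
The endomorphisms $\mathrm{ad}\,Z_0$ fill the $3$-dimensional space of skew-adjoint endomorphisms. On self-adjoint endomorphisms, the map $\phi\mapsto\tr\phi-2\phi$ preserves the trace. So it is injective, and hence bijective. Thus the operator in brackets can be any endomorphism of $\mathfrak g$. As the $\e_i$ are a basis, $\Delta$ is surjective. \hfill$\square$

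\stm{Proof of theorem 3} Here $F=\Q$, $d=3$ and $\G_p=1+p\Z_p$. Let $\delta_0$ lift $1+p$. Apply lemma 11 with the $l_{ij}$ just defined, and with each $\gamma_i$ equal to the class of $1+p$. We obtain primes $\ell_i\equiv1+p\pmod{p^2}$, and
\[\sigma_i\equiv\delta_0\prod_j\tau_j^{l_{ij}}\]
modulo the Frattini subgroup. For $Y=(Y_0,\dots,Y_3)\in\mathfrak{sl}_2(\Z_p)^4$, let $\rho_Y$ be the homomorphism from the free pro-$p$ group on $\delta_0,\tau_1,\tau_2,\tau_3$ to $\Gamma_2$ with $\rho_Y(\delta_0)=\exp(pY_0)$ and $\rho_Y(\tau_j)=\exp(pY_j)$. Put $A_i=\rho_Y(\sigma_i)$ and $T_i=\rho_Y(\tau_i)$. The $i$-th relator has image
\begin{equation}\label{rel}
\Theta_i(Y)=\big(1+[A_i-1,T_i-1]A_i^{-1}T_i^{-1}\big)\exp\big(p(1-\ell_i)Y_i\big),
\end{equation}
where the bracket is that of matrices. Hence
\[\Theta_i(Y)\equiv1+p^2\Big(\Big[Y_0+\sum_jl_{ij}Y_j,\ Y_i\Big]-Y_i\Big)\pmod{p^3}.\]
From now on let $Y\equiv(0,\e_1,\e_2,\e_3)\pmod p$. Then $\Theta_i(Y)\equiv1\pmod{p^3}$.

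Replace $Y$ by $Y+p^kZ$, where $k\ge1$. Modulo $p^{k+2}$, the matrix $\exp(pY_j)$ is multiplied by $1+p^{k+1}Z_j$, which is central in $\Gamma_2$ to this modulus. So $T_i$ changes by $p^{k+1}Z_i$, and $A_i$ changes by $p^{k+1}(Z_0+\sum_jl_{ij}Z_j)$, modulo $p^{k+2}$. It follows from (\ref{rel}) that
\[\Theta_i(Y+p^kZ)\equiv\Theta_i(Y)+p^{k+2}\Delta_i(Z)\pmod{p^{k+3}}.\]
Suppose that $\Theta_i(Y)\equiv1\pmod{p^{k+2}}$ for all $i$. As $\Theta_i(Y)$ has determinant $1$, the matrix $(\Theta_i(Y)-1)/p^{k+2}$ reduces to an element of $\mathfrak g$. By lemma 14, we can choose $Z$ so that all three relations hold modulo $p^{k+3}$. In the limit we obtain $Y$ with $\Theta_i(Y)=1$ for all $i$. By lemma 13, $\rho_Y$ factors through $\G$. It satisfies (\ref{rho}), as we see on the generators. The conditions of (Hyp 1) at $p$ and at the bad primes are part of the definition of $\mathcal P(E)$. \hfill$\square$

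\stm{Proof of theorem 4} Fix an imaginary quadratic field $K_0$ of discriminant less than $-4$ in which all bad primes of $E$ split. Let $p\in\mathcal P(E)$ be prime to the discriminant and the class number of $K_0$, with $a_p\not\equiv-1\pmod p$. These primes have density one. By the theorem of Cornut [Co] and Vatsal [Va] on Heegner points, the rank of $E$ is unbounded in the anticyclotomic $\Z_p$-extension of $K_0$. Choose a layer $F$ of that extension with $\mathrm{rank}\,E(F)\ge d$ and $r_2\ge d$.

We check the assumptions made so far. Clearly $s\ge d$. The field $F$ is dihedral over $\Q$, and its maximal abelian subfield $K_0$ is unramified at $p$. Since $SL_2(\F_p)$ is perfect, $F\cap\Q(E_p)=\Q$. So $G_F$ maps onto $\mathrm{Aut}(V)$. The conditions of (Hyp 1) at $p$ and at the bad primes hold over $K_0$, because $\#\tilde E(\F_{p^2})\equiv1-a_p^2\pmod p$ and the bad primes split. They persist in the $p$-extension $F/K_0$. By class field theory, the group $\G_p$ of $K_0$ has abelianization $\Z_p^2$. Its Euler characteristic is $-1$, so it is free. The group $\G_p$ of $F$ is an open subgroup of it, and is also free.

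Apply lemma 11 with all $l_{ij}=0$. Since $r_2\ge d$, we can take the $\gamma_i$ linearly independent and trivial on the first layer of the cyclotomic $\Z_p$-extension of $\Q$. Then $Nv_i=n_i^2$ with $n_i\in1+p^2\Z_p$, and we may take $\delta_i=\sigma_i$ for $1\le i\le d$ in lemma 13. Put
\[\rho(\tau_i)=1+p\e_i,\qquad\rho(\sigma_i)=C_i\,\mathrm{diag}(n_i,n_i^{-1},1,\dots,1)\,C_i^{-1},\]
and send the other $\delta_j$ to $1$. Conjugation by $\rho(\sigma_i)$ multiplies $\e_i$ by $Nv_i$, and $\e_i^2=0$. So the relations of lemma 13 are satisfied. The resulting homomorphism has the form (\ref{rho}), and the proof is complete. \hfill$\square$

\bigskip
\begin{center}\underline{\it\large References}\end{center}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

[B-D] M. Bertolini, H. Darmon, Derived heights and generalized Mazur-Tate regulators, Duke Math. J. 76 (1994).

[B-G-Z] J. Buhler, B. Gross, D. Zagier, On the conjecture of Birch and Swinnerton-Dyer for an elliptic curve of rank 3, Math. Comp. 44 (1985).

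[Co] C. Cornut, Mazur's conjecture on higher Heegner points, Invent. Math. 148 (2002).

[C-M] A. Cuoco, P. Monsky, Class numbers in $\Z_p^d$-extensions, Math. Ann. 255 (1981).

[D-L] D. Delbourgo, A. Lei, Estimating the growth in Mordell-Weil ranks and Shafarevich-Tate groups over Lie extensions, Ramanujan J. 43 (2017).

[DDMS] J. Dixon, M. du Sautoy, A. Mann, D. Segal, {\it Analytic pro-$p$ groups}, 2nd ed., Cambridge, 1999.

[Fu] T. Fukuda, Remarks on $\Z_p$-extensions of number fields, Proc. Japan Acad. Ser. A 70 (1994).

[Gr] R. Greenberg, Iwasawa theory for elliptic curves, in Lecture Notes in Math. 1716, Springer, 1999.

[Ha] M. Harris, Correction to $p$-adic representations arising from descent on abelian varieties, Compositio Math. 121 (2000).

[H-L] P.-C. Hung, M. F. Lim, On the growth of Mordell-Weil ranks in $p$-adic Lie extensions, arXiv:1902.01068.

[Ko] H. Koch, {\it Galois theory of $p$-extensions}, Springer, 2002.

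[La] J. Labute, Linking numbers and the tame Fontaine-Mazur conjecture, arXiv:1308.5920.

[Le] A. Lei, Estimating class numbers over metabelian extensions, arXiv:1703.10477.

[L-L] D. Liang, M. F. Lim, On the Iwasawa asymptotic class number formula for $\Z_p^r\rtimes\Z_p$-extensions, arXiv:1803.06095.

[Ma] B. Mazur, Rational points of abelian varieties with values in towers of number fields, Invent. Math. 18 (1972).

[M-R 1] B. Mazur, K. Rubin, Growth of Selmer rank in nonabelian extensions of number fields, Duke Math. J. 143 (2008).

[M-R 2] B. Mazur, K. Rubin, Diophantine stability, Amer. J. Math. 140 (2018).

[M-T] B. Mazur, J. Tate, Refined conjectures of the ``Birch and Swinnerton-Dyer type'', Duke Math. J. 54 (1987).

[Mi] J. Milne, {\it Arithmetic duality theorems}, 2nd ed., 2006.

[N-S-W] J. Neukirch, A. Schmidt, K. Wingberg, {\it Cohomology of number fields}, 2nd ed., Springer, 2008.

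[Pe] G. Perbet, Sur les invariants d'Iwasawa dans les extensions de Lie $p$-adiques, Algebra Number Theory 5 (2011).

[Ram] R. Ramakrishna, Deforming an even representation, Invent. Math. 132 (1998).

[Ra] A. Ray, Asymptotic growth of Mordell-Weil ranks of elliptic curves in noncommutative towers, arXiv:2109.07457.

[S-T] P. Schneider, J. Teitelbaum, Algebras of $p$-adic distributions and admissible representations, Invent. Math. 153 (2003).

[Se 1] J.-P. Serre, Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques, Invent. Math. 15 (1972).

[Se 2] J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, Publ. Math. IH\'ES 54 (1981).

[S-W] W. Stein, C. Wuthrich, Algorithms for the arithmetic of elliptic curves using Iwasawa theory, Math. Comp. 82 (2013).

[Va] V. Vatsal, Special values of anticyclotomic $L$-functions, Duke Math. J. 116 (2003).

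}
\end{document}
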